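\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\G}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exact sizes of constant dimension codes beyond Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{constant dimension code} is a set of $k$-dimensional subspaces of $\F_q^n$ no two of which share a $t$-dimensional subspace. We extend the exact formula of N\u{a}stase and Sissokho for partial spreads, the case $t=1$, to every $t$. For all $q$, $k$, and $t$ this determines the maximum size for the large $n$ in an arithmetic progression on which no $q$-Steiner system exists.
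\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $q$ be a power of a prime $p$, $V=\F_q^n$, and $1\le t<k$. We write $\G{m}{i}$ for the number of $i$-dimensional subspaces, or $i$-spaces, of $\F_q^m$, and $[m]=\frac{q^m-1}{q-1}$. A \emph{constant dimension code} with minimum distance $d=2(k-t+1)$ is a set of $k$-spaces of $V$ such that every $t$-space lies in at most one of them. Its maximum size is denoted by $A_q(n,d;k)$. The uncovered $t$-spaces are its \emph{holes}. A code without holes is a \emph{$q$-Steiner system}, and a code with $t=1$ is a \emph{partial spread}.

Let $t=1$ and $n\equiv r\pmod k$, where $0\le r<k<n$. In 1975 Beutelspacher constructed partial spreads with $q^k[r]$ holes \cite{Beu}. N\u{a}stase and Sissokho proved that these are optimal whenever $[r]<k$ \cite{NS}, and Kurz extended their averaging argument to upper bounds in the remaining range \cite{Kurz}. For general $t$, Kiermaier and Kurz used divisible multisets of points to sharpen the Johnson bound \cite{KK}. Matching constructions for $t\ge2$ have been scarce. For fixed $q,k,t$ the proportion of holes can be made to tend to zero \cite{BE}. The only exact values with $t\ge2$ and $n\ge 2k$ that we know of are $A_2(6,4;3)=77$ \cite{HKK}, $A_2(8,6;4)=257$ \cite{HHKKW}, and those given by $q$-Steiner systems. The first such system was found in \cite{BEOVW}. Keevash, Sah, and Sawhney showed that they exist for all large $n$ satisfying the necessary divisibility conditions \cite{KSS}.

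Here we prove a common extension of \cite{NS} and \cite{KSS} for large $n$. Given an integer $\rho\ge0$, define
\begin{equation}\label{eq_rec}
a_t=1\qquad\text{and}\qquad a_i=\frac{[n-i]\,a_{i+1}-q^{k-i}\rho}{[k-i]}\quad\text{for } i=t-1,\dots,0 .
\end{equation}
Theorem~\ref{thm_main} states that $A_q(n,d;k)=a_0$ if $\rho\le k-t$, all $a_i$ are integers, and $n$ is large. In particular, if $[r]<d/2$, then
\begin{equation}\label{eq_closed}
A_q(n,d;k)=1+\sum_{i=0}^{t-1}\frac{\G{n}{i}}{\G{k}{i}}\cdot\frac{q^{n-i}-q^{k+r-i}}{q^{k-i}-1}
\end{equation}
for all large $n\equiv k+r\pmod{\operatorname{lcm}(d/2,d/2+1,\dots,k)}$. The choice $r=1$ is allowed for all $q$, $k$, and $t$.

The upper bound is contained in \cite{KK}, and Section~\ref{sec_upper} gives a short proof. The main new idea is the set of holes in Section~\ref{sec_holes}, which is built from a flag and a subspace design. Section~\ref{sec_absorb} turns it into a code by absorption, following the scheme of \cite{DP,Kee,KSS}. The possibility of decomposing pseudorandom sets of subspaces is mentioned in \cite{KSS}, but not carried out there, so we prove the statement that we need. Working inside a few subspaces of small codimension keeps this proof short.

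\section{Hyperplanes with few points}\label{sec_upper}

\begin{Definition}
A multiset of points is \emph{$\Delta$-divisible} if, for each hyperplane, the number of its points outside that hyperplane is a multiple of $\Delta$.
\end{Definition}

\begin{Lemma}\label{lem_div} (Cf.~\cite{KK} and \cite[Lemma 2.3]{Kurz}.)
Let $m\ge1$ and $\rho\le m-1$ be integers. A space of dimension at least $m$ contains no $q^{m-1}$-divisible multiset of points of cardinality $\rho q^m-[m]$.
\end{Lemma}
\begin{proof}
For $m=1$ the cardinality is negative. Let $m\ge2$ and take such a multiset, which is non-empty as $[m]\equiv1\pmod q$. By averaging, some hyperplane contains less than a fraction $1/q$ of it. By divisibility, this part has cardinality $\rho'q^{m-1}-[m-1]$ for an integer $\rho'$, so $\rho'<\rho$. Counting in the $q+1$ hyperplanes through a subspace of codimension $2$ shows that the part is $q^{m-2}$-divisible. This contradicts the statement for $m-1$.
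\end{proof}

\begin{Lemma}\label{lem_upper} (Cf.~\cite{KK}.)
If $n\ge k$, $\rho\le k-t$, and $a_0,\dots,a_t$ are positive integers, then $A_q(n,d;k)\le a_0$.
\end{Lemma}
\begin{proof}
We show by downward induction that each $i$-space $I$ lies in at most $a_i$ codewords. This is clear for $i=t$. Let $i<t$ and suppose that we can select $a_i+1$ codewords through $I$. Give each point of $V/I$ the multiplicity $a_{i+1}$ minus the number of selected codewords containing it. This is a $q^{k-i-1}$-divisible multiset of cardinality $[n-i]a_{i+1}-[k-i](a_i+1)=\rho q^{k-i}-[k-i]$. Since $\rho\le k-i-1$, Lemma~\ref{lem_div} excludes it.
\end{proof}

\section{Signed codes and their holes}\label{sec_holes}

From now on the $t$-spaces are called \emph{edges} and the $k$-spaces \emph{blocks}. Let $E(X)$ be the set of edges in a subspace $X$, and $E=E(V)$. We identify sets with their characteristic vectors, and $\one$ denotes an all-one vector. The linear map $\partial_i$ sends a subspace to the sum of its $i$-subspaces, and $\partial=\partial_t$. On combinations of $m$-spaces we have
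\begin{equation}\label{eq_comp}
\partial_i\partial_s=\G{m-i}{s-i}\partial_i\qquad(i\le s\le m).
\end{equation}

\begin{Definition}
Let $\Lambda(X)$ be the group generated by the vectors $E(K)$ for the blocks $K\le X$, and $\Lambda=\Lambda(V)$. Let $\Lambda_{(p)}$ be the span of $\Lambda$ over the ring $\Z_{(p)}$ of rationals with denominator prime to $p$. A vector $J\in\Z^E$ is \emph{admissible} if $\partial_iJ$ is divisible by $\G{k-i}{t-i}$ for all $0\le i\le t$.
\end{Definition}

By (\ref{eq_comp}), all elements of $\Lambda$ are admissible. The converse fails in general \cite{RCS}, but only at the prime $p$.

\begin{Lemma}\label{lem_lattice} (Cf.~\cite{Wil} for sets and \cite{FY} for the corresponding ranks.)
If $n\ge k+t$ and $J$ is admissible, then $p^aJ\in\Lambda$ for some $a\ge0$.
\end{Lemma}
\begin{proof}
Let $R=\Z[1/p,\zeta]$, where $\zeta$ is a primitive $p$th root of unity, and define admissibility over $R$ in the same way. We show that each admissible $J\in R^E$ equals $\partial\Phi$ for an $R$-combination $\Phi$ of blocks. This suffices, since $R$ has a $\Z[1/p]$-basis containing $1$. We use induction on $n$ for all $0\le t<k$ with $k+t\le n$. The case $t=0$ is trivial.

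Let $n=k+t$. For a $\mathbb{Q}(\zeta)$-combination $\Phi$ of blocks and an edge $T$, M\"obius inversion and (\ref{eq_comp}) give
$$
(O\Phi)(T):=\sum_{K\cap T=0}\Phi(K)=\sum_{i=0}^t(-1)^iq^{\binom i2}\sum_{I\le T,\ \dim I=i}\frac{(\partial_i\partial\Phi)(I)}{\G{k-i}{t-i}} .
$$
The square matrix $O$ is invertible over $\Z[1/p]$. To see this, consider functions on complete flags. Summation over all opposite flags is a product of the standard generators $\tau$ of the Hecke algebra \cite{Iwa}. These satisfy $(\tau-q)(\tau+1)=0$, so the product is invertible over $\Z[1/p]$. On functions depending only on the $k$-space of the flag it acts as $q^{\binom k2+\binom t2}O$, which proves the claim. Hence $\partial$ is injective. There are as many blocks as edges, so $\partial$ is bijective. If $\partial\Phi$ is admissible, then $O\Phi$, and therefore $\Phi$, has entries in $R$.

Let $n>k+t$. Fix a hyperplane $V'$ and $y\notin V'$. For an additive character $\chi$ of $V'$ let $V_\chi$ be the largest $\F_q$-subspace in its kernel, so $\dim V_\chi\ge n-2$. For $U\le V_\chi$ put
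$$U_\chi=\sum_{h\in V'/U}\chi(h)\,\langle U,y+h\rangle .$$
By Fourier inversion, the $U_\chi$ with $\dim U=s-1$ form an $R$-basis for the combinations of $s$-spaces not contained in $V'$. Up to subspaces of $V'$, the vector $\partial_iU_\chi$ is the sum of the $U'_\chi$ over the $(i-1)$-spaces $U'\le U$. Write the part of $J$ outside $V'$ as $\sum_{\chi,U}J_\chi(U)U_\chi$. Comparing coefficients in $\partial_iJ$ shows that each $J_\chi$ is admissible in $V_\chi$ for the parameters $(k-1,t-1)$. By induction, $J_\chi=\partial_{t-1}\Phi_\chi$. Now $J-\partial\sum_{\chi,U}\Phi_\chi(U)U_\chi$ is admissible and supported in $V'$, so induction applies again.
\end{proof}

\begin{Corollary}\label{cor_lattice}
Let $n\ge k+t$.
\begin{enumerate}
\item[(a)] Every admissible vector in $\Lambda_{(p)}$ lies in $\Lambda$.
\item[(b)] We have $E(X)\in\Lambda_{(p)}$ whenever $\dim X\ge k$.
\item[(c)] There is an integer $D=D(q,k,t)\ge1$ with the following property. For each edge $e$ in a $(k+t)$-space $Z$ we have $De=\partial\Psi_{e,Z}$, where $\Psi_{e,Z}$ is an integer combination of blocks of $Z$ with coefficients bounded in terms of $q,k,t$.
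\end{enumerate}
\end{Corollary}
\begin{proof}
Part (a) is immediate. For (b), the sum of all $E(K)$ with $K\le X$ is $\G{\dim X-t}{k-t}E(X)$, and this factor is prime to $p$. For (c), apply Lemma~\ref{lem_lattice} in $Z$ to $e\cdot\prod_i\G{k-i}{t-i}$. All pairs $(e,Z)$ are isomorphic.
\end{proof}

We now describe the holes. Fix a flag $B=B_{k-t+1}<\dots<B_k$ with $\dim B_j=j$. For $M\ge B$ let $B(M)$ be the largest $B_j$ contained in $M$. Let $\mathcal B$ be the set of $(k+1)$-spaces containing $B$. If $\dim T\le t$, then the chain
$$T+B_{k-t+1}\le\dots\le T+B_k$$
starts in dimension at most $k+1$ and grows by at most one dimension per step. So, unless $T\le B_k$, it contains a unique $(k+1)$-space, which we call $T^+$. For $Z\in\mathcal B$ we have
\begin{equation}\label{eq_plus}
T^+=Z\iff T+B(Z)=Z .
\end{equation}

\begin{Definition}
A function $\omega\colon\mathcal B\to\mathbb Q$ has \emph{index} $\rho$ if $\sum_{Z\ge K}\omega(Z)=\rho$ for every block $K\ge B$. For $0\le s\le t$ define a vector $L^\omega_s$ on the $s$-spaces by $L^\omega_s(T)=\omega(T^+)$ if $T\not\le B_k$, and $L^\omega_s(T)=0$ otherwise. In particular $L_0^\omega=0$.
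\end{Definition}

The constant function $\omega_0=\rho/[n-k]$ has index $\rho$.

\begin{Lemma}\label{lem_degrees}
If $\omega$ has index $\rho$, then
\begin{align}
\partial_iL^\omega_{i+1}&=q^{k-i}\rho\,\one+[k-i]\,L^\omega_i &&\text{for }0\le i<t,\label{eq_step}\\
\partial_i(a_s\one-L^\omega_s)&=\G{k-i}{s-i}(a_i\one-L_i^\omega)&&\text{for }0\le i\le s\le t.\label{eq_all}
\end{align}
\end{Lemma}
\begin{proof}
Let $U$ be an $i$-space with $i<t$. Since $\dim(U+B)\le k$, the chain of $U$ contains a block $K$. Consider the $(i+1)$-spaces $T>U$. If $T\not\le K$, then $T^+=T+K$, and each $(k+1)$-space through $K$ arises from $q^{k-i}$ such $T$. These contribute $q^{k-i}\rho$. For the $[k-i]$ spaces $T\le K$, the chains of $T$ and $U$ agree from $K$ onwards, so $L^\omega_{i+1}(T)=L_i^\omega(U)$. This proves (\ref{eq_step}). Together with (\ref{eq_rec}) it gives (\ref{eq_all}) for $s=i+1$. The general case follows by downward induction on $i$, using $\partial_i\partial_{i+1}=[s-i]\partial_i$ on $s$-spaces.
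\end{proof}

\begin{Lemma}\label{lem_design}
Fix $q,k,t,\rho$. If $n$ is large and all $a_i$ are integers, then some subset $\mathcal Z\subseteq\mathcal B$ has index $\rho$.
\end{Lemma}
\begin{proof}
This is trivial for $t=1$ or $\rho=0$. Otherwise we need a set of $t$-spaces of $V/B$ covering each $(t-1)$-space exactly $\rho$ times. By \cite[Theorem 1.4]{KSS}, such a set exists for large $n$ provided that the numbers
$$\mu_j=\frac{\rho}{[j]}\G{n-k+j-1}{j-1}=\frac{\rho}{[n-k]}\G{n-k+j-1}{j}\qquad(1\le j\le t)$$
are integers. Note that $\mu_j$ is the $\omega_0$-weight of the members of $\mathcal B$ through $B_{k+1-j}$. With $\mu_0=0$, the $Z$ with $\dim Z/B(Z)=j$ thus have total weight $\mu_j-\mu_{j-1}$. By (\ref{eq_plus}), the number of $s$-spaces $T$ with $T^+=Z$ depends only on $j$ and $s$. It equals $q^{s(k+1-s)}$ for $j=s$ and vanishes for $j>s$. Hence the sum of the entries of $L_s^{\omega_0}$ is $q^{s(k+1-s)}\mu_s$ plus an integer combination of $\mu_1,\dots,\mu_{s-1}$. By (\ref{eq_all}) with $i=0$, this sum is the integer $\G ns a_s-\G ks a_0$. Inductively, $q^{s(k+1-s)}\mu_s\in\Z$. Since also $[n-k]\mu_s\in\Z$, we get $\mu_s\in\Z$.
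\end{proof}

\begin{Lemma}\label{lem_padic}
Let $n\ge k+t$. If $\mathcal Z\subseteq\mathcal B$ has index $\rho$, then $L_t^{\mathcal Z}\in\Lambda_{(p)}$.
\end{Lemma}
\begin{proof}
By Corollary~\ref{cor_lattice}(b), the vector $L_t^{\omega_0}=\frac{\rho}{[n-k]}\big(E-E(B_k)\big)$ lies in $\Lambda_{(p)}$. So it suffices to treat $\omega=\mathcal Z-\omega_0$, which has index $0$ and values in $\Z_{(p)}$. By double counting, the $\omega$-weight of the members of $\mathcal B$ through $M$ vanishes whenever $M\ge B$ and $\dim M\le k$. From (\ref{eq_plus}) and M\"obius inversion in $Z/B(Z)$ we obtain
$$
L_t^\omega=\sum_{j\ge0}(-1)^jq^{\binom j2}\sum_{M\ge B,\ \dim M=k+1-j}w(M)\,E(M),
\qquad w(M)=\sum_{Z:\ B(Z)\le M\le Z}\omega(Z).
$$
The terms with $j\le1$ lie in $\Lambda_{(p)}$. Let $j\ge2$, and let $B_s$ be the smallest member of the flag not contained in $M$. Then $w(M)$ is the weight through $M$ minus the weight through $M+B_s$. Both spaces have dimension at most $k$, so $w(M)=0$.
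\end{proof}

\begin{Corollary}\label{cor_holes}
Fix $q,k,t,\rho$. If $n$ is large and all $a_i$ are integers, then there is a set $L\subseteq E$ with $E-L\in\Lambda$ and $|E\setminus L|=\G kt a_0$, such that each $(t-1)$-space lies in at most $q^{k-t+1}\rho+[k-t+1]$ members of $L$.
\end{Corollary}
\begin{proof}
Take $L=L_t^{\mathcal Z}$ with $\mathcal Z$ from Lemma~\ref{lem_design}. By (\ref{eq_all}) with $s=t$, the vector $E-L$ is admissible and has the stated size. By Lemma~\ref{lem_padic} and Corollary~\ref{cor_lattice}, it lies in $\Lambda$. The last claim follows from (\ref{eq_step}).
\end{proof}

\section{Codes with prescribed holes}\label{sec_absorb}

In this section $q,k,t$ are fixed, $n$ is large, and $N=q^n$. A \emph{decomposition} of a set of edges is a family of blocks $K$ whose sets $E(K)$ partition it. A set $S$ of edges is \emph{$\theta$-bounded} if each $(t-1)$-space lies in at most $\theta N$ of its members. Then each $i$-space with $i<t$ lies in $O(\theta N^{t-i})$ members. Sorting the $f\in S$ by $\dim(e\cap f)$, we see that for each edge $e$ and fixed $m>t$,
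\begin{equation}\label{eq_count}
\text{only }O(\theta N^{m-t})\text{ of the $m$-spaces through $e$ contain an edge of }S\setminus\{e\}.
\end{equation}

\begin{Lemma}\label{lem_exchange} (Cf.~\cite[Lemma 3.1]{Kee} and the subspace exchanges of \cite{KSS}.)
There are a finite $\F_q$-space $Y$, a set $\Omega\subseteq E(Y)$ with two decompositions $\Upsilon^+,\Upsilon^-$, and a block $Q\in\Upsilon^+$ with the following properties. For $e\in E(Q)$ let $Q_e$ be the block of $\Upsilon^-$ through $e$, and put $F=Q+\sum_eQ_e$.
\begin{enumerate}
\item[(i)] We have $Q_e\cap Q=e$ and $\dim F=k+(k-t)\G kt$.
\item[(ii)] Each other block of $\Upsilon^\pm$ meets $F$ in a subspace of dimension at most $t$, which lies in $Q$ or in some $Q_e$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In $Z_0=\F_{q^k}^2$ take the graphs of the maps $x\mapsto\epsilon x^{q^t}+\sum_{i<t}c_ix^{q^i}$ with $c_i\in\F_{q^k}$. Let $\Upsilon_0^+$ consist of those with $\epsilon=0$ and $\Upsilon_0^-$ of those with $\epsilon=1$. These are lifted Gabidulin codes \cite{Gab}. Counting roots shows that both decompose the set $\Omega_0$ of edges meeting $0\times\F_{q^k}$ trivially, and that any two of the graphs meet in dimension at most $t$. Let $Q$ be the graph of $0$, and $Q'_e\in\Upsilon_0^-$ the block through $e\in E(Q)$.

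For each $e$ take a new copy $(Z_e,\Omega_e,\Upsilon_e^\pm)$ of this configuration and identify its graph of $0$ with $Q_e'$. Let $Y\ge Z_0$ be the resulting space, in which $Y/Z_0=\bigoplus_eZ_e/Q'_e$. The families
$$\Upsilon^+=\Upsilon_0^+\cup\bigcup_e\big(\Upsilon_e^+\setminus\{Q'_e\}\big),\qquad
\Upsilon^-=\big(\Upsilon_0^-\setminus\{Q_e':e\in E(Q)\}\big)\cup\bigcup_e\Upsilon_e^-$$
decompose $\Omega=\Omega_0\cup\bigcup_e\Omega_e$. We have $Q_e\le Z_e$ and $Q_e\cap Z_0=e$. This gives (i), as well as $F\cap Z_0=Q$ and $F\cap Z_e=Q_e$, from which (ii) follows.
\end{proof}

\begin{Lemma}\label{lem_greedy}
Fix spaces $F'\le Y'$ and a set $C\subseteq E(Y')\setminus E(F')$. Let $1/N\le\theta=o(1)$, let $S\subseteq E$ be $\theta$-bounded, and let $\varphi_1,\varphi_2,\dots$ be injective linear maps $F'\to V$. Suppose that, whenever $I\le F'$ lies in a member of $C$, each subspace of $V$ equals $\varphi_j(I)$ for at most $\theta N^{t-\dim I}$ indices $j$. Then the $\varphi_j$ can be extended in turn to injective linear maps on $Y'$ so that the sets $\varphi_j(C)$ are disjoint from each other and from $S$, and their union is $O(\theta)$-bounded. In each step at least half of all linear extensions may be used.
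\end{Lemma}
\begin{proof}
Call the subspaces of the members of $C$ \emph{faces}. The \emph{load} of an $s$-space $U\le V$ is the number of members of $S$ containing $U$, plus the number of pairs $(j,X)$ such that $\varphi_j$ has been extended and maps the face $X$ onto $U$. Put $\theta_s=\kappa^s\theta$ for $s<t$ and $\theta_t=1$, where $\kappa$ is a large constant. Call $U$ \emph{full} if its load is at least $\theta_sN^{t-s}$. We only use extensions that map no face $X\not\le F'$ onto a full subspace. This ensures disjointness. With the hypothesis on the faces inside $F'$, it also keeps the load of each $s$-space, $s<t$, at $O(\theta_sN^{t-s})$, with a constant independent of $\kappa$. In particular the union is $O(\theta)$-bounded.

Let $X\not\le F'$ be a face, $s=\dim X$, $I=\varphi_j(X\cap F')$, and $i=\dim I<s$. The loads of the $s$-spaces through $I$ add up to at most a constant times the load of $I$. So only $O(\theta_i/\theta_s)N^{s-i}$ of them are full. A random linear extension is injective with probability $1-o(1)$, and it maps $X$ onto a given $s$-space with probability $O(N^{i-s})$. For large $\kappa$ it is therefore usable with probability at least $1/2$.
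\end{proof}

Let $c=\lfloor\sqrt n\rfloor$ and $b=|\Upsilon^+|+|\Upsilon^-|$. Choose $n^2q^{c(t-1)}$ subspaces of codimension $c$ independently at random. By Chernoff's inequality, with probability $1-o(1)$ each $(t-1)$-space lies in at least $n^2/2$ and at most $2n^2$ of them. Any given $b$ of them intersect in codimension $bc$ with probability $1-N^{-1+o(1)}$, and there are only $N^{o(1)}$ such choices. So we can fix a family $\mathcal W$ with both properties. Its members are called \emph{colours}. The set $H=\bigcup_{W\in\mathcal W}E(W)$ is $O(n^2q^{-c})$-bounded.

\begin{Lemma}\label{lem_extend}
Fix spaces $F',X_1,\dots,X_s\le Y'$ with $s\le b$. Let $\varphi\colon F'\to V$ be linear and injective, and let $W_1,\dots,W_s$ be distinct colours with $\varphi(X_a\cap F')\le W_a$. Then $\varphi$ has $N^{\dim Y'/F'-o(1)}$ injective linear extensions to $Y'$ with $\varphi(X_a)\le W_a$ for all $a$.
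\end{Lemma}
\begin{proof}
Extend each induced map $F'\to V/W_a$ to $Y'$ so that it vanishes on $X_a$. Since $V\to\bigoplus_aV/W_a$ is onto, these maps lift to one extension of $\varphi$. We may add any linear map $Y'/F'\to\bigcap_aW_a$, and almost all of them make the sum injective.
\end{proof}

If $\dim(X_a\cap F')<t$, then there are at least $n^2/2$ candidates for $W_a$. So $W_a$ can be chosen \emph{fresh}, that is, different from any bounded number of colours already in use.

Call a block $P$ \emph{rainbow at} its edge $e$ if its other edges can be assigned pairwise distinct colours containing them. By Lemma~\ref{lem_extend}, each edge has $N^{k-t-o(1)}$ rainbow blocks, even if fresh colours are required.

\begin{Lemma}\label{lem_host} (Cf.~the rainbow arguments in \cite{KSS} and \cite[Section 6]{Kee}.)
Every $J\in\Lambda$ supported on $H$ lies in $\Lambda_0=\sum_{W\in\mathcal W}\Lambda(W)$.
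\end{Lemma}
\begin{proof}
We compute modulo $\Lambda_0$. For each edge $e$ fix a block $P_e$ that is rainbow at $e$. We apply Lemma~\ref{lem_extend} three times with $Y'=Y$, each time using that $\varphi(\Upsilon^+)$ and $\varphi(\Upsilon^-)$ cover the same edges.

First, $E(P)\equiv E(P')$ if $P$ and $P'$ are both rainbow at $e$. Passing through a third rainbow block, we may assume that $P\cap P'=e$ and that their colours are disjoint. Fix $e_0\in E(Q)$ and map $F'=Q+Q_{e_0}$ isomorphically onto $P+P'$, with $Q\mapsto P$ and $Q_{e_0}\mapsto P'$. By Lemma~\ref{lem_exchange}, each remaining block of $\Upsilon^\pm$ meets $F'$ either in dimension less than $t$ or in an edge $g\ne e_0$ of $Q$ or $Q_{e_0}$. Each such $g$ occurs for exactly one remaining block. Give that block the colour of $\varphi(g)$, and give the others fresh colours. After extending $\varphi$, all remaining blocks lie in colours, which proves the claim.

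Second, $E(K)\equiv\sum_{e\in E(K)}E(P_e)$ for every block $K$. Map $F'=Q$ onto $K$. The blocks other than $Q$ and the $Q_e$ meet $Q$ in dimension less than $t$, so we can map them into fresh colours. Then $E(K)\equiv\sum_eE(\varphi(Q_e))$. By Lemma~\ref{lem_exchange}(ii), the edges $g\neq e$ of $Q_e$ lie in distinct blocks of $\Upsilon^+\setminus\{Q\}$. Hence $\varphi(Q_e)$ is rainbow at $\varphi(e)$, and the first step applies.

Third, $E(P_e)\equiv0$ if $e$ lies in a colour $W$. By the first step we may assume that the colours of $P_e$ differ from $W$. Now all edges of $P_e$ have distinct colours. Map $Q$ onto $P_e$, each $Q_f$ into the colour of $\varphi(f)$, and the other blocks into fresh colours. The claim follows.

By the second step and linearity, $J\equiv\sum_eJ(e)E(P_e)$ for all $J\in\Lambda$. If $J$ is supported on $H$, then this vanishes by the third step.
\end{proof}

\begin{Lemma}\label{lem_generate}
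There are a set $\mathcal Q$ of blocks with all edges in $H$ and an integer $h=O(n^8)$ such that each edge lies in $O(n^4)$ members of $\mathcal Q$, and each subset $J\subseteq H$ with $J\in\Lambda$ equals $\partial\Phi$ for some $\Phi\in\{-h,\dots,h\}^{\mathcal Q}$.
\end{Lemma}
\begin{proof}
Fix a colour $W$, put $\ell=D\,|E(W)|$, and draw blocks of $W$ independently and uniformly. Let $\pi_i$ be the probability that, modulo $D$, the edge vector of draw $i+1$ is not generated by those of the first $i$ draws. The $\pi_i$ do not increase. Their sum is at most $\ell$, since a chain of subgroups of $(\Z/D\Z)^{E(W)}$ has at most $\ell$ proper steps. Thus $\pi_{2\ell}\le1/2$. As $\mathrm{GL}(W)$ is transitive on blocks, any fixed block of $W$ is generated by $2\ell$ draws with probability at least $1/2$. Hence $2\ell n^2$ draws generate $\Lambda(W)$ modulo $D$ with probability at least $1-N^k2^{-n^2}$.

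For each $e\in E(W)$ also choose a random $(k+t)$-space $Z_e$ with $e\le Z_e\le W$. In expectation, an edge of $W$ lies in $O(n^2)$ drawn blocks and in $O(1)$ spaces $Z_e$. By Chernoff's inequality we can fix an outcome that generates $\Lambda(W)$ modulo $D$ and in which both numbers are $O(n^2)$ for all edges.

Let $\mathcal Q$ consist of the drawn blocks and the blocks inside the $Z_e$, for all colours. Each edge lies in at most $2n^2$ colours, and thus in $O(n^4)$ members of $\mathcal Q$. By Lemma~\ref{lem_host}, $J=\partial\Phi_0+DJ'$ with $\Phi_0\in\{0,\dots,D-1\}^{\mathcal Q}$ and an integer vector $J'$ supported on $H$. The entries of $J'$ are $O(n^4)$. Take $\Phi=\Phi_0+\sum_{e\in H}J'(e)\Psi_{e,Z_e}$, using one $Z_e$ for each $e$.
\end{proof}

\begin{Lemma}\label{lem_absorber} (Cf.~the omni-absorbers of \cite{DP} and \cite[Lemma 2.2]{Kee}.)
Let $L\subseteq E$ be $N^{-1/2}$-bounded. There is an $o(1)$-bounded set $A\subseteq E\setminus(H\cup L)$ such that $A\cup J$ has a decomposition for every $J\subseteq H$ with $J\in\Lambda$.
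\end{Lemma}
\begin{proof}
Call a set \emph{thin} if it is $n^{O(1)}q^{-c}$-bounded. For $e\in H$ let $m_e$ be $h$ times the number of members of $\mathcal Q$ through $e$, so $m_e=n^{O(1)}$. Apply Lemma~\ref{lem_greedy} with $F'$ an edge of a block $Y'$ and $C=E(Y')\setminus\{F'\}$. We obtain $m_e$ blocks $P\ge e$ for each $e\in H$, the \emph{stubs at $e$}, such that all sets $E(P)\setminus\{e\}$ are disjoint from each other and from $H\cup L$, and have a thin union $A_1$.

When choosing a stub $P$ at $e$, we also require $P\cap(K+\sum_fP_f)=e$ for each $K\in\mathcal Q$ through $e$ and each choice of earlier stubs $P_f$ at distinct edges $f\ne e$ of $K$. These are $n^{O(1)}$ conditions, each excluding a fraction $O(1/N)$ of the extensions, so they can be met.

A \emph{selection} consists of a block $K\in\mathcal Q$ and one stub at each edge of $K$. By the extra requirement and Lemma~\ref{lem_exchange}(i), each selection has an injective linear map $\varphi\colon F\to V$ taking $Q$ to $K$ and the $Q_e$ to the selected stubs. Put $C=\Omega\setminus\bigcup_eE(Q_e)$. By Lemma~\ref{lem_exchange}(ii), no member of $C$ lies in $F$, and each one meets $F$ inside an edge of some $Q_e$. The edges of the stubs form a thin set, and each of them occurs in $n^{O(1)}$ selections. So Lemma~\ref{lem_greedy} extends all these maps to $Y$ such that the sets $\varphi(C)$ are disjoint from each other and from $H\cup L\cup A_1$, and have a thin union $A_2$. Let $A=A_1\cup A_2$.

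Given $J$, take $\Phi$ from Lemma~\ref{lem_generate}. The numbers $h-\Phi(K)$ are non-negative, and their sum over the $K\in\mathcal Q$ through $e$ is $m_e-J(e)$. For each $e\in J$ use one stub at $e$ as a block of the decomposition. The remaining $m_e-J(e)$ stubs at the edges $e\in H$ can then be partitioned into selections, with $h-\Phi(K)$ selections belonging to $K$. For each of these selections, $\varphi(C)$ and the edges of its stubs in $A_1$ together form $\varphi(\Omega\setminus E(Q))$, which is decomposed by $\varphi(\Upsilon^+\setminus\{Q\})$. For every other selection, $\varphi(C)$ is decomposed by $\varphi(\Upsilon^-\setminus\{Q_e:e\in E(Q)\})$.
\end{proof}

We use two results on hypergraphs and graphs.
\begin{itemize}
\item (Ehard, Glock, and Joos \cite[Theorem 1.2]{EGJ}.) Let $u\ge2$, $0<\gamma<1$, $\varepsilon=\gamma/(50u^2)$, and let $\Delta$ be large. Consider a $u$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\gamma}$, and at most $\exp(\Delta^{\varepsilon^2})$ hyperedges. Take at most $\exp(\Delta^{\varepsilon^2})$ non-negative weight functions on the hyperedges, each with total weight at least $\Delta^{1+\gamma}$ times its maximum. Then some matching carries a fraction $(1\pm\Delta^{-\varepsilon})/\Delta$ of the total weight of each function.
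\item (Haxell \cite{Hax}.) If the vertices of a graph of maximum degree at most $\Delta\ge 1$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.
\end{itemize}

\begin{Theorem}\label{thm_holes}
Fix $q,k,t$ and let $n$ be large. An $N^{-1/2}$-bounded set $L\subseteq E$ is the set of holes of a code if and only if $E-L\in\Lambda$.
\end{Theorem}
\begin{proof}
Necessity is clear. For sufficiency take $A$ from Lemma~\ref{lem_absorber}. The case $J=\emptyset$ shows $A\in\Lambda$. The set $G=E\setminus(L\cup H\cup A)$ has an $o(1)$-bounded complement.

We first make the degrees regular, as in \cite[Lemma 6.3]{GKLO}. Let $\mathcal K$ be the set of blocks with all edges in $G$, and $\Delta_0=\G{n-t}{k-t}$. By (\ref{eq_count}), each $e\in G$ lies in $\Delta_0-x_e$ members of $\mathcal K$, where $x_e=o(N^{k-t})$ uniformly. Also by (\ref{eq_count}), the set $\mathcal Z_e$ of $(k+t)$-spaces through $e$ with all edges in $G$ has size $\Theta(N^k)$. The vector
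$$w=\mathcal K+\sum_{e\in G}\frac{x_e}{D\,|\mathcal Z_e|}\sum_{Z\in\mathcal Z_e}\Psi_{e,Z}$$
is supported on $\mathcal K$ and satisfies $\partial w=\Delta_0G$. Since a block lies in $O(N^t)$ spaces of dimension $k+t$, we have $w=1+o(1)$ on $\mathcal K$. Keep each $K\in\mathcal K$ independently with probability $w(K)/2$. By Chernoff's inequality, we may assume that each $e\in G$ lies in $(1\pm N^{-1/3})\Delta_0/2$ kept blocks.

The kept blocks form a $\G kt$-uniform hypergraph on $G$ with codegrees $O(N^{k-t-1})$. Apply the theorem of Ehard, Glock, and Joos with $\Delta=(1+N^{-1/3})\Delta_0/2$ and $\gamma=1/(2(k-t))$. For each $(t-1)$-space $U$ use the function counting the edges of a block that contain $U$. Its maximum is bounded and its total weight is $\Theta(N\Delta)$, while $\Delta^\gamma=\Theta(N^{1/2})$. We obtain edge-disjoint blocks covering $G$ up to an $N^{-\eta}$-bounded set $G'$, where $\eta>0$ is a constant.

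For each $e\in G'$ list the blocks that are rainbow at $e$ and contain no edge of $L$. By (\ref{eq_count}), each list still has $N^{k-t-o(1)}$ members. Apart from $e$, a listed block has all its edges in $H\setminus L$. Again by (\ref{eq_count}), each edge of $H$ lies in $O(N^{k-t-\eta})$ listed blocks. Join two listed blocks if they share an edge of $H$. Haxell's theorem gives one block from each list such that the chosen blocks are edge-disjoint.

Let $J\subseteq H\setminus L$ be the set of edges of $H\setminus L$ that are still uncovered. It arises from $E-L$ by subtracting $A$ and the edge sets of blocks, so $J\in\Lambda$. A decomposition of $A\cup J$ completes the code.
\end{proof}

\section{Codes of maximum size}

\begin{Theorem}\label{thm_main} (Cf.~\cite[Theorem 5]{NS} for $t=1$ and \cite[Theorem 1.2]{KSS} for $\rho=0$.)
Fix a prime power $q$ and integers $1\le t<k$, $\rho\ge0$, and put $d=2(k-t+1)$. Let $n$ be sufficiently large and such that the numbers $a_i$ in \textup{(\ref{eq_rec})} are integers. Then $A_q(n,d;k)\ge a_0$. If $\rho<d/2$, then
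$$A_q(n,d;k)=a_0 .$$
\end{Theorem}
\begin{proof}
The set $L$ of Corollary~\ref{cor_holes} is $O(1/N)$-bounded. By Theorem~\ref{thm_holes} it is the set of holes of a code, which has $a_0$ codewords. The $a_i$ are positive for large $n$, so Lemma~\ref{lem_upper} gives the upper bound.
\end{proof}

\begin{Corollary}\label{cor_main}
Let $r\ge0$ and $[r]<d/2$. Then \textup{(\ref{eq_closed})} holds for all sufficiently large $n$ such that $n-k-r$ is divisible by each of $d/2,d/2+1,\dots,k$.
\end{Corollary}
\begin{proof}
Take $\rho=[r]$. Since $q^{k-i}[r]=[k+r-i]-[k-i]$, the recursion (\ref{eq_rec}) reads
$$a_i-1=\frac{[n-i]}{[k-i]}(a_{i+1}-1)+\frac{q^{n-i}-q^{k+r-i}}{q^{k-i}-1}.$$
So $a_0$ is the right-hand side of (\ref{eq_closed}), and $a_j$ is the same expression for $(n-j,k-j,t-j)$. It suffices to show that the summands of (\ref{eq_closed}) are integers, since the hypothesis passes to these smaller parameters. Up to a power of $q$, summand $i$ equals
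$$\frac{(q^{n-k-r}-1)\prod_{j=0}^{i-1}(q^{n-j}-1)}{\prod_{j=0}^{i}(q^{k-j}-1)} .$$
Regard this as a rational function of $q$. If the $m$th cyclotomic polynomial divides the denominator, then it does so at most $\lfloor i/m\rfloor+1$ times, and $m$ divides $n-k-r$. It then divides the numerator at least $\lfloor i/m\rfloor+1$ times. So the quotient is a polynomial with integer coefficients.
\end{proof}

Under the hypotheses of Theorem~\ref{thm_main} with $\rho<d/2$, the improved Johnson bound of \cite{KK} is thus attained. The classical Johnson bound $\lfloor [n]a_1/[k]\rfloor=a_0+(q-1)\rho$ is not attained if $\rho\ge1$. The condition $\rho<d/2$ cannot be dropped: for $q=2$, $k=3$, $t=1$, and $\rho=3$, the partial spreads of \cite{EJSSS} have $a_0+1$ members. Our argument leaves open the dimensions for which some $a_i$ is not an integer. It also needs very large $n$, so it does not improve tabulated small cases. For all sufficiently large $n$ in the stated classes, Corollary~\ref{cor_main} gives for example:
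\begin{itemize}
\item $A_2(n,4;4)=\dfrac{(2^n-1)\big((2^{n-1}-1)(2^{n-2}-5)-24\big)-336}{315}$ for $n\equiv5\pmod{12}$;\smallskip
\item $A_3(n,4;4)=\dfrac{(3^n-1)\big((3^{n-1}-1)(3^{n-2}-19)-432\big)-33696}{16640}$ for $n\equiv5\pmod{12}$;\smallskip
\item $A_2(n,6;4)=\dfrac{(2^n-1)(2^{n-1}-9)-112}{105}$ for $n\equiv5\pmod{12}$;\smallskip
\item $A_2(n,8;5)=\dfrac{(2^n-1)(2^{n-1}-49)-1440}{465}$ for $n\equiv7\pmod{20}$.
\end{itemize}

\end{document}
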